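\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\pr}{pr}

\title[Linear response in infinite dimensions]
{Linear and analytic response of hyperbolic attractors in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

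\begin{document}

\begin{abstract}
We prove linear response for transitive uniformly hyperbolic attractors of smooth semiflows on Banach spaces, such as those generated by the Navier--Stokes equations.
Long-time averages are $C^\infty$ functions of the parameters, and they are real-analytic when the system and the observable are.
The first derivative is given by Ruelle's formula, summed in the Ces\`aro sense.
We do not assume noise, mixing, injectivity, or an inertial manifold.
The proof uses shadowing as a change of variables in finite-time averages, and interpolates the resulting bounds against an exponential loss of memory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results of the paper}

Linear response for deterministic chaos in infinite dimensions, such as the chaos of a viscous fluid, has remained an open problem even for uniformly hyperbolic attractors.
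The question is whether long-time averages are differentiable in the parameters of the equation.
As in finite dimensions, the derivative of a single orbit grows exponentially.
In addition, the phase space has no volume and is not locally compact, and time cannot be reversed.
We solve the problem in four steps.

\begin{enumerate}
\item
Replace the volume by measures on finite-dimensional sheets, whose geometry stays bounded by lemma~\ref{l:sheet}.
\item
Sample the orbits at random times, and show in proposition~\ref{p:memory} that these measures lose memory exponentially fast, uniformly in the parameter.
\item
Rewrite a finite-time average with the shadowing orbit as the integration variable.
By lemma~\ref{l:bounds}, its parameter derivatives then grow at an exponential rate which does not depend on their order.
\item
Interpolate between the last two estimates, in section~\ref{s:interpolate}.
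\end{enumerate}

The outcome is as follows.
Let $S^\gamma_t$ be a smooth family of semiflows on a Banach space, and suppose that $S_t^0$ has a transitive hyperbolic attractor; section~\ref{s:hyp} gives the definitions.
For all small $\gamma$, one measure $\mu_\gamma$ gives the time averages of typical orbits near the attractor (theorem~\ref{t:physical}).
Our first main result, theorem~\ref{t:smooth}, is that
\[
  \gamma\mapsto\mu_\gamma(\Phi)
\]
is $C^\infty$ for smooth observables $\Phi$, and is real-analytic if $S$ and $\Phi$ are.
The parameter may itself be infinite-dimensional, for example a body force.

Our second main result, theorem~\ref{t:formula}, identifies the derivative.
For every $C^1$ observable with bounded value and derivative,
\[
  \partial_\gamma\,\mu_\gamma(\Phi)\big|_{\gamma_0}
  =\frac1T\int_1^T\!\!\int \partial_\gamma\Phi(S^\gamma_tx)\big|_{\gamma_0}\,d\mu_{\gamma_0}(x)\,dt
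  +O\Big(\frac{\log^2T}{T}\Big).
\]
Thus the response is the ensemble average of the orbit-wise derivatives, although these are exponentially large.

Both results apply to semilinear parabolic equations.
In particular, on a transitive hyperbolic attractor of the Navier--Stokes equations in two or three dimensions, the mean energy and the mean dissipation are real-analytic in the Reynolds number and the force (corollary~\ref{c:NS}).
Hyperbolicity is a hypothesis here, as it is in the finite-dimensional theory.

Section~\ref{s:prep} introduces the sheets and the shadowing equations.
Section~\ref{s:memory} proves the loss of memory and constructs $\mu_\gamma$.
Sections~\ref{s:change} and~\ref{s:formula} prove the two main results.
Section~\ref{s:discuss} treats parabolic equations and the scope of the assumptions.
Two compactness arguments are in the appendices.

\subsection{Literature review}

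In finite dimensions, Ruelle proved linear response for hyperbolic attractors of diffeomorphisms \cite{Ru97} and of flows \cite{Ru08}, by structural stability and symbolic dynamics.
That route also gives analytic dependence; see \cite{KKPW,Co92} for entropies and \cite{ABF} for the SRB measures of a class of Anosov flows.
A second route uses transfer operators on anisotropic spaces of distributions \cite{GL,BL}.
A third uses standard pairs, and reaches some partially hyperbolic systems \cite{Do04}.
All of these works are set on finite-dimensional manifolds.

In infinite dimensions, the ergodic theory proposed by Eckmann and Ruelle \cite{ER} has so far concentrated on a single system.
Lu, Wang and Young found SRB measures for periodically forced parabolic equations \cite{LWY}.
Blumenthal and Young characterized the SRB measures of Banach space maps by the entropy formula, and proved absolute continuity of stable foliations \cite{BY1,BY2}.
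The closest earlier work is by Lian, Liu and Lu \cite{LLL1,LLL2}.
They constructed SRB measures on partially hyperbolic attractors of injective maps.
In Hilbert spaces they also proved observability, and uniqueness for mixing hyperbolic attractors with a H\"older splitting.
Our theorem~\ref{t:physical} is a counterpart of these results for semiflows.
To our knowledge, differentiability in the parameters has not been proved for this class of systems.

Linear response is known for dissipative PDEs driven by noise, through the work of Hairer and Majda \cite{HMaj} and of Carigi, Kuna and Br\"ocker \cite{CKB}; the latter paper points out how little is known without noise.
One cannot in general fill this gap by reducing to an ODE.
Inertial manifolds may fail to exist \cite{EKZ}.
When they do exist they are usually only $C^{1+\eps}$ \cite{KZ}, which is below the regularity needed in the finite-dimensional response theorems.

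We borrow several techniques.
Standard pairs and coupling come from \cite{Yo99,Do04}.
Our gradient seminorm is modeled on the norms of \cite{GL}, and averaging over the time step plays the role of the resolvent in \cite{BL}.
Deducing a spectral gap from a gradient inequality and approximate irreducibility is the scheme of Hairer and Mattingly \cite{HMat}.
From the numerical literature we take the use of orthogonal projections in place of the non-differentiable oblique ones.
They are used for shadowing in \cite{NW}, for the contracting recursion on derivatives of unstable planes in \cite{Ni}, and before integrating by parts in \cite{CJ}.
Shadowing in Banach spaces goes back to \cite{CLP}.
Gaussian cutoffs and contour deformations are customary in analytic microlocal analysis.

\section{Preparations}
\label{s:prep}

\subsection{Hyperbolicity and notations}
\label{s:hyp}

Let $\cB$ be a real Banach space, and let $\gamma$ range over another real Banach space.
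A \emph{smooth family of semiflows} is a continuous map $(\gamma,t,x)\mapsto S^\gamma_tx\in\cB$, defined on a relatively open set of triples with $t\ge0$, which is a local semiflow for each $\gamma$, and which is $C^\infty$ in $(\gamma,t,x)$ for $t>t_*$.
Here $t_*\ge0$ is fixed.
The family is \emph{analytic} if it is real-analytic for $t>t_*$.

Let $K$ be a compact set with $S^0_tK=K$ for all $t\ge0$.
Let $\hat K$ be the set of complete orbits $\omega:\R\to K$, with the topology of pointwise convergence.
It is compact, and $\omega\mapsto\omega(0)$ maps it onto $K$.
Since every point of $K$ has a past, the velocity $F(x):=\partial_tS^0_tx|_{t=0^+}$ exists and is continuous on $K$, and $DS^0_tF=F\circ S^0_t$.
We assume throughout that $K$ is a \emph{transitive hyperbolic attractor}, which means the following.

\begin{itemize}
\item[(H1)] For some neighborhood $O$ of $K$, $\sup_{x\in O}\dist(S^0_tx,K)\to0$ as $t\to\infty$.
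\item[(H2)] Some point of $K$ has $K$ as its $\omega$-limit set.
\item[(H3)] $F$ does not vanish on $K$, and for $\omega\in\hat K$ there is a splitting
\[
  \cB=E^u_\omega\oplus\R F(\omega(0))\oplus E^s_\omega,
  \qquad 1\le u:=\dim E^u_\omega<\infty,
\]
whose projections are bounded and norm-continuous in $\omega$.
For $t>t_*$, $DS^0_t(\omega(0))$ maps $E^u_\omega$ onto $E^u_{\omega(\cdot+t)}$ and $E^s_\omega$ into $E^s_{\omega(\cdot+t)}$.
For some $C,\lambda>0$,
\[
  |DS^0_tv|\ge C^{-1}e^{\lambda t}|v| \ \text{ on } E^u_\omega,
  \qquad
  |DS^0_tv|\le Ce^{-\lambda t}|v| \ \text{ on } E^s_\omega.
\]
\end{itemize}

The space $E^u_\omega$ may depend on the past.
But $E^s_\omega$ consists of the vectors whose images tend to zero, so it depends only on $x=\omega(0)$.
We write $E^s_x$ for it, and set $E^{cs}_x:=\R F(x)\oplus E^s_x$.
Since $\hat K\to K$ is a quotient map, $\dist(v,E^s_x)$ and $\dist(v,E^{cs}_x)$ are continuous in $x$, uniformly for $|v|\le1$.

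The letters $C$ and $c$ denote positive constants which may change from line to line.
They never depend on $\gamma$ or on the number of steps.
A \emph{step} is a map $S^\gamma_t$ with $t\in I:=[1/2,3]$.
We omit the superscript $\gamma$ when it is fixed.

\subsection{Unstable planes and orthogonal projections}

A \emph{plane} is a $u$-dimensional subspace $V\subset\cB$.
For $x\in K$ define
\[
  \angle_xV:=\min\{\dist(v,E^{cs}_x): v\in V,\ |v|=1\},
\]
and fix $a>0$ such that $\angle_{\omega(0)}E^u_\omega\ge4a$ for all $\omega$.
Given a small $\eps>0$, we call $V$ \emph{unstable at} $x\in\cB$ if $\angle_{x'}V>a$ for some $x'\in K$ with $|x-x'|<\eps$.
The next two lemmas are proved in appendices~\ref{a:step} and~\ref{a:trap}.

\begin{lemma}[one step]\label{l:step}
After rescaling time, there are a bounded linear map $\Pi$ from $\cB$ to a Euclidean space and a number $\Lambda\ge4$ with the following property.
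For every small $\eps$ there is a ball $\Gamma$ around $\gamma=0$ such that $S$ is smooth, with bounded derivatives of order at most $5$, for $\gamma\in\Gamma$, $t\in I$ and $\dist(x,K)<2\eps$.
Moreover, let $V$ be unstable at $x$, and put
\[
  A:=DS^\gamma_t(x),\qquad V':=AV,\qquad F':=\partial_tS^\gamma_tx.
\]
Then:
\begin{enumerate}
\item $|v|\le|\Pi v|$ and $|\Pi Av|\ge\Lambda|\Pi v|$ for $v\in V$;
\item $\angle_{x'}V'\ge2a$ for all $x'\in K$ with $|x'-S^\gamma_tx|<2\eps$;
\item $(1+\|\Pi\|)\dist(Av,V')\le\Lambda|v|$ for $v\in\cB$;
\item $|v|+|\theta|\le C|\Pi(v+\theta F')|$ for $v\in V'$ and $\theta\in\R$.
Hence every $v\in\cB$ splits uniquely, and with bounded components, as
\[
  v=\pi^\parallel v+\ell(v)F'+\pi^\perp v,
  \qquad \pi^\parallel v\in V',\qquad \Pi\pi^\perp v\perp\Pi(V'+\R F');
\]
\item $\|\pi^\perp A\|\le1/4$.
\end{enumerate}
\end{lemma}

\begin{remark*}
(1) One may think of $\Pi$ as finitely many measurements, which are enough to see the unstable and flow directions.
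(2) The operators $\pi^\parallel,\ell,\pi^\perp$ are obtained by inverting a Gram matrix.
So they are smooth functions of $F'$ and of a basis of $V'$, however rough the stable bundle is.
\end{remark*}

\begin{lemma}[trapping region]\label{l:trap}
If $\eps$ and then $\Gamma$ are small, there are an open set $U\supset K$, contained in $O$ and in the $\eps$-neighborhood of $K$, and a number $\eps_1>0$, such that for all $\gamma\in\Gamma$:
\begin{enumerate}
\item for $t\ge1/2$, the $\eps_1$-neighborhood of $S^\gamma_tU$ lies in $U$;
\item there is a compact $K_\gamma\subset U$ with $\sup_{x\in U}\dist(S^\gamma_tx,K_\gamma)\to0$.
\end{enumerate}
\end{lemma}

We fix $\eps$ and $U$ from now on.
By (2), if $Z\subset U$ is compact, then $\bigcup_{t\ge1/2}S^\gamma_tZ$ has compact closure in $U$.
Let $\cC$ be the space of $C^1$ functions on $U$ with $\|\Psi\|_{C^1}:=\sup|\Psi|+\sup\|d\Psi\|<\infty$.
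A function which is $C^1$ near $K$ belongs to $\cC$ if $\eps$ was chosen small enough.

\subsection{Sheets and standard pairs}

A \emph{sheet} is a smooth immersion $G:N\to U$ of an open set $N\subset\R^u$, whose tangent plane $V_y$ is unstable at $G(y)$ for each $y\in N$.
We give $N$ the Riemannian metric pulled back by $\Pi G$.
The \emph{depth} $d(y)$ is the supremum of the radii for which the closed ball around $y$ is compact.
The \emph{adapted coordinate} at $y$ is
\[
  z=\pr\,\Pi\,(G-G(y)),
\]
where $\pr$ is the orthogonal projection onto $\Pi V_y\cong\R^u$.
For a function $\phi$ on $N$ with values in a Banach space, $|\phi|_j(y)$ is the norm of its $j$-th derivative at $z=0$ in this coordinate.
By lemma~\ref{l:step}(1), $|G|_1\le1$.

If $|G|_2,|G|_3\le b$, then $\Pi G$ is an immersion into a Euclidean space with bounded second fundamental form.
So the adapted coordinate is a chart on the ball of radius $c\min(1,d(y))$ around $y$.
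This chart is $2$-bi-Lipschitz, and $G$ has $C^3$ norm at most $C$ in it, with $c$ and $C$ depending only on $b$.

\begin{lemma}[evolution of a sheet]\label{l:sheet}
Let $G':=S^\gamma_tG$ with $t\in I$, and let primes refer to $G'$.
Then $G'$ is a sheet, $d'\ge4d$, and
\[
  |G'|'_2\le\tfrac14|G|_2+C,\qquad
  |G'|'_3\le\tfrac14|G|_3+C(1+|G|_2^2).
\]
If $|G|_2,|G|_3\le b$, then for every function $\phi$ on $N$,
\[
  |\phi|'_1\le\tfrac14|\phi|_1,\qquad
  |\phi|'_2\le\tfrac14|\phi|_2+C_b|\phi|_1,
\]
and the ratio $J$ of the two volume forms satisfies $|\log J|_j\le C_b$ for $j\le2$.
\end{lemma}

\begin{remark*}
The domain $N$ never changes; only its metric does.
In particular, we never cut a sheet into pieces.
\end{remark*}

\begin{proof}
By lemmas~\ref{l:step} and~\ref{l:trap}, $G'$ is a sheet and all lengths grow by at least $\Lambda$.
This gives $d'\ge4d$.
Let $H(z)$ be $G'$ in the old adapted coordinate at $y$, and let $z=k(z')$ be the change to the new one.
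Then $k$ is the inverse of $\pr'\Pi(H-H(0))$, so at the origin
\[
  \|Dk\|\le\Lambda^{-1},\qquad \|D^2k\|\le C(1+|G|_2).
\]
The chain rule now gives the bounds on $\phi$.
The bounds on $\log J$ hold because $J^2$ is a ratio of uniformly nondegenerate Gram determinants, formed from $\Pi DH$ and $\Pi DG$.

Since $\pr'\Pi(H\circ k)$ is affine, $D^j(H\circ k)$ takes values in $\ker(\pr'\Pi)$ for $j\ge2$.
If $w$ is in this kernel and $v\in V'$, then $|v|\le|\pr'\Pi(v-w)|\le\|\Pi\|\,|v-w|$.
Hence
\[
  |w|\le(1+\|\Pi\|)\dist(w,V').
\]
So it suffices to compute modulo $V'$, which removes the term $DH\,D^jk$.
What remains of $D^j(H\circ k)$ is $A\,D^jG\,(Dk,\dots,Dk)$, plus terms of size $C$ if $j=2$, and of size $C(1+|G|_2^2)$ if $j=3$.
By lemma~\ref{l:step}(3), the first term contributes at most $\Lambda^{1-j}|G|_j$.
\end{proof}

\begin{definition}\label{d:pair}
A \emph{pair} $(G,\nu)$ is a sheet together with a probability measure $\nu$ on $N$, which has a positive $C^1$ density $\rho$ with respect to the Riemannian volume.
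A sheet is \emph{standard} if $|G|_2\le b_2$ and $|G|_3\le b_3$.
A pair is \emph{standard} if its sheet is standard and
\[
  |\log\rho|_1\le m_1,\qquad \int d^{-1/2}\,d\nu\le1.
\]
It is \emph{strong} if, in addition, $\rho$ is $C^2$ and $|\log\rho|_2\le m_2$.
We write $\nu_G(\Psi):=\int\Psi\circ G\,d\nu$.
\end{definition}

The image of $(G,\nu)$ under a step is $(S^\gamma_tG,\nu)$, whose density is $\rho/J$.
We choose $b_2,b_3,m_1,m_2$ large, in this order.
Then lemma~\ref{l:sheet} has two consequences.

\begin{itemize}
\item \emph{Invariance.}
The image of a standard or strong pair satisfies the same inequalities with their right sides halved.
\item \emph{Absorption.}
A pair which satisfies these inequalities with other finite right sides becomes standard, or strong, after a number of steps that depends only on those right sides.
For a standard sheet, this number is logarithmic in them.
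\end{itemize}

\subsection{Shadowing from a sheet}

Fix $\gamma_0\in\Gamma$, a standard sheet $G$, and a point $y$ with adapted coordinate $z$.
Let $x_0=G(y)$, and let $x_1,\dots,x_n\in U$ satisfy $|x_{k+1}-S^{\gamma_0}_1x_k|<\eps$.
Define
\[
  A_k:=DS^{\gamma_0}_1(x_k),\quad V_0:=V_y,\quad V_{k+1}:=A_kV_k,\quad
  F_{k+1}:=\partial_tS^{\gamma_0}_tx_k|_{t=1}.
\]
By lemma~\ref{l:step}, $V_k$ is unstable at $x_k$, and $(V_k,F_k)$ defines operators $\pi^\parallel_k,\ell_k,\pi^\perp_k$ for $k\ge1$.
The \emph{shadowing equations} are
\begin{equation}\label{e:shadow}
\begin{gathered}
  x_{k+1}+\xi_{k+1}=S^\gamma_{1+\theta_k}(x_k+\xi_k),\qquad
  \ell_{k+1}(\xi_{k+1})=0\qquad(0\le k<n),\\
  \pi^\parallel_n\xi_n=0,\qquad\text{where}\quad x_0+\xi_0:=G(z).
\end{gathered}
\end{equation}
We write them as $\cE(\gamma,\mathbf z)=0$, with the unknown $\mathbf z=(z,\xi_1,\dots,\xi_n,\theta_0,\dots,\theta_{n-1})$.
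Both $\mathbf z$ and $\cE$ are measured in the maximum norm.

\begin{lemma}[shadowing]\label{l:shadow}
The operator $\partial_{\mathbf z}\cE(\gamma_0,0)$ has an inverse of norm at most $C$.
If $\gamma\in\Gamma$ and
\[
  e:=|\gamma-\gamma_0|+\max_k|x_{k+1}-S^{\gamma_0}_1x_k|\le c,
\]
then \eqref{e:shadow} has a unique solution in a ball of fixed radius around $0$, and $|\mathbf z|\le Ce$.
The constants depend on a lower bound for $d(y)$, but not on $n$.
\end{lemma}

\begin{proof}
The linearized problem is to find $\xi_0\in V_0$ and $\xi_k,\theta_k$ with
\[
  \xi_{k+1}=A_k\xi_k+\theta_kF_{k+1}+e_k,
\]
where $e_k$, $\sigma_k:=\ell_k(\xi_k)$ and $\pi_n^\parallel\xi_n$ are prescribed.
Write $\xi_k=\xi_k^\parallel+\sigma_kF_k+\xi_k^\perp$, the last two terms being zero for $k=0$.
With $q_k:=A_k(\xi_k^\perp+\sigma_kF_k)+e_k$, the equation is equivalent to
\[
  \xi^\perp_{k+1}=\pi^\perp_{k+1}q_k,\qquad
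  A_k\xi_k^\parallel=\xi^\parallel_{k+1}-\pi^\parallel_{k+1}q_k,\qquad
  \theta_k=\sigma_{k+1}-\ell_{k+1}(q_k).
\]
Solve the first relation forward from $k=0$, and the second backward from $k=n$.
By lemma~\ref{l:step}(5) and (1), both recursions contract by $1/4$, the second in the norm $|\Pi\cdot|$.
So the solution is unique and uniformly bounded.

The second derivatives of $\cE$ are bounded independently of $n$, since each equation involves at most three of the unknowns.
Hence, for $e\le c$, the map
\begin{equation}\label{e:newton}
  \mathbf z\mapsto\mathbf z-\partial_{\mathbf z}\cE(\gamma_0,0)^{-1}\cE(\gamma,\mathbf z)
\end{equation}
contracts a ball of fixed radius by $1/2$, and moves its center by at most $Ce$.
\end{proof}

\section{Losing memory under random time steps}
\label{s:memory}

A hyperbolic semiflow need not mix, because the flow direction is neutral.
We deal with that direction by making each time step random.
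Fix a smooth probability density $g$, supported in $[1,2]$ and positive on $(1,2)$, and let $g_n$ be its $n$-fold convolution.
For $\Psi\in\cC$ set
\[
  P\Psi=P_\gamma\Psi:=\int g(t)\,\Psi\circ S^\gamma_t\,dt,
  \qquad\text{so that}\qquad
  P^n\Psi=\int g_n(t)\,\Psi\circ S^\gamma_t\,dt.
\]
The orbits themselves are not perturbed; only the times of observation are random.

We use two seminorms.
Let $\cI(\Psi)$ be the smallest closed interval containing $\nu_G(\Psi)$ for all standard pairs, and let $\osc\Psi$ be its length.
By invariance,
\begin{equation}\label{e:nested}
  \cI(\Psi\circ S_t)\subset\cI(\Psi)\quad(t\ge1/2),\qquad \cI(P\Psi)\subset\cI(\Psi).
\end{equation}
Next, for a small constant $\sigma\in(0,1)$ chosen below, define
\[
  \grad\Psi:=\sup\int d\Psi_{G(y)}\big(v(y)\big)\,d\nu(y).
\]
The supremum is over strong pairs and compactly supported $C^2$ fields $v:N\to\cB$ with
$\|v\|:=\max_{j\le2}\sigma^j\sup|v|_j\le1$.
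Neither seminorm depends on $\gamma$, and both are at most $2\|\Psi\|_{C^1}$.

We will often use the following consequence of invariance.
Let $(G,\nu)$ be standard, let $\phi$ be $C^1$ with $|\phi|,|\phi|_1\le1$, and suppose that $0\in\cI(\Psi)$.
Then
\begin{equation}\label{e:signed}
  \Big|\int\Psi(S_tG)\,\phi\,d\nu\Big|\le C\osc\Psi\qquad(t\ge1/2).
\end{equation}
Indeed, for a small fixed $c$, the sheet $S_tG$ forms a standard pair both with $\nu$ and with the normalization of $(1+c\phi)\nu$.

\subsection{Integration by parts along sheets and in time}

\begin{lemma}[gradient inequality]\label{l:grad}
For $\Psi\in\cC$,
\[
  \grad P\Psi\le\tfrac12\grad\Psi+C\osc\Psi,
  \qquad
  \sup_{t\ge1/2}\grad(\Psi\circ S_t)\le C\|\Psi\|_{C^1}.
\]
\end{lemma}

\begin{proof}
Take a strong pair and a field with $\|v\|\le1$.
For $t\in I$ put $G_t:=S_tG$, and use lemma~\ref{l:step}(4) to split
\[
  DS_t(G)\,v=w_t+\theta_t\,\partial_tG_t+v_t.
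\]
Here $w_t$ is tangent to $G_t$, so we regard it as a vector field on $N$.
The three components depend linearly on $v$, with coefficients which are smooth functions of $t$, $G$ and $DG$.
These coefficients and their $t$-derivatives have bounded $C^2$ norms in the adapted charts.
By lemma~\ref{l:step}(5) and lemma~\ref{l:sheet}, on the sheet $G_t$ we have
\[
  |v_t|'_j\le\tfrac14|v|_j+C\sum_{i<j}|v|_i\qquad(j\le2).
\]
Thus $\|v_t\|'\le\frac14+2C\sigma$.
We fix $\sigma$ so that this is at most $\frac12$.

Since $w_t$ has compact support, we may integrate it by parts on $N$:
\begin{equation}\label{e:ibp}
  \int d(\Psi\circ S_t)(v)\,d\nu
  =\int d\Psi(v_t)\,d\nu
  -\int\Psi(G_t)\diverg_\nu w_t\,d\nu
  +\int\theta_t\,\partial_t\Psi(G_t)\,d\nu,
\end{equation}
where $\diverg_\nu w:=\diverg w+w(\log\rho)$.
The first term is at most $\frac12\grad\Psi$.
Multiply by $g(t)$, integrate over $t$, and integrate the last term by parts in $t$.
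The last two terms become
\[
  -\int_1^2\!\!\int\Psi(G_t)\,\phi_t\,d\nu\,dt,
  \qquad\text{where}\quad
  \phi_t:=g(t)\diverg_\nu w_t+\partial_t\big(g(t)\theta_t\big).
\]
The pair is strong, so $|\phi_t|,|\phi_t|_1\le C$.
Subtracting a constant from $\Psi$, we may assume $0\in\cI(\Psi)$.
Now \eqref{e:signed} gives the first claim.

For the second claim, apply \eqref{e:ibp} to $\Psi\circ S_s$, where $s=0$ or $s\ge1/2$.
The velocity $\partial_tS_{t+s}$ is bounded on $U$, so the last two terms are at most $C\|\Psi\|_{C^1}$.
Hence
\[
  \grad(\Psi\circ S_{t+s})\le\tfrac12\grad(\Psi\circ S_s)+C\|\Psi\|_{C^1},
\]
and we iterate.
\end{proof}

\subsection{Matching pieces of sheets}

Fix $\bar x\in K$ and a linear surjection $\zeta:\cB\to\R^u$ with kernel $E^{cs}_{\bar x}$.
Let $G'$ be the image of a standard sheet, and let $y$ be a point of depth at least $1$ with $|G'(y)-\bar x|<\eps/2$.
By lemma~\ref{l:step}(2), the tangent planes near $y$ satisfy $\angle_{\bar x}\ge2a$.
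So, for a fixed small $r_0<\eps/2$, the function $z=\zeta(G'-G'(y))$ is a chart on the ball of radius $r_0$ around $y$.
Its image contains $\{|z|<cr_0\}$, and the chart and its inverse have bounded $C^3$ norms.
Fix $r$ much smaller than $r_0$.
The \emph{plaque} of $G'$ at $y$ is the map $Q:\{|z|<r\}\to U$ which expresses $G'$ in this chart.

\begin{lemma}[convergence of plaques]\label{l:plaque}
For every $\delta>0$ there are an integer $m$, a point $x^*\in K$, and $\eta>0$ with the following property.
Let $|\gamma|<\eta$.
Let $G,\tilde G$ be standard sheets, with points $y,\tilde y$ of depth at least $1$ whose images are within $\eta$ of $x^*$.
Then the plaque $Q$ of $S_mG$ at $y$ and the plaque $\tilde Q$ of $S_m\tilde G$ at $\tilde y$ satisfy $\|Q-\tilde Q\|_{C^2}\le\delta$.
\end{lemma}

\begin{remark*}
The radius $r$ does not depend on $\delta$.
\end{remark*}

\begin{proof}
Take $m$ large, and $x^*\in K$ with $S^0_mx^*=\bar x$.
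Take $\eta$ so small that, for $m$ unit steps, the orbits of $G(y)$ and $\tilde G(\tilde y)$ stay within $4^{-m}$ of the unperturbed orbit of $x^*$.
Then both plaques are defined.

Let $q$ be the point of the first plaque with coordinate $z$.
In the metric of $S_kG$, its distance from $y$ is at most $Cr4^{k-m}$.
Hence the sequence
\[
  \tilde G(\tilde y),\ S_1G(q),\ \dots,\ S_mG(q)
\]
is a pseudo-orbit with error $C4^{-m}$.
Apply lemma~\ref{l:shadow} with the sheet $\tilde G$ and with $\gamma_0=\gamma$.
The time shifts add up to at most $Cm4^{-m}$.
So we obtain a point $\tilde q$, within $C4^{-m}$ of $\tilde y$, such that
\[
  |S_k\tilde G(\tilde q)-S_kG(q)|\le Cm4^{-m}\qquad(1\le k\le m).
\]
In particular $|S_k\tilde G(\tilde q)-S_k\tilde G(\tilde y)|\le Cr$.

On a ball of radius $r_0$ in a sheet, the Riemannian distance is at most $C$ times the distance in $\cB$.
One step multiplies Riemannian distances by at most $C$.
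Since $r$ is much smaller than $r_0$, induction on $k$ shows that $\tilde q$ stays within $Cr$ of $\tilde y$ in the metric of $S_k\tilde G$.
So $\tilde q$ lies in the chart of the second plaque, and its coordinate is within $Cm4^{-m}$ of $z$.
It follows that $|Q(z)-\tilde Q(z)|\le Cm4^{-m}$.
Interpolation with the $C^3$ bounds finishes the proof.
\end{proof}

\begin{lemma}[coupling]\label{l:couple}
There is a constant $C_1$ such that, for every $\delta\in(0,\eps_1)$, there are $n\ge1$ and $\kappa\in(0,1)$ for which
\[
  \osc P_\gamma^n\Psi\le(1-\kappa)\osc\Psi+C_1\kappa\,\delta\grad\Psi
\]
holds for all $\Psi\in\cC$ and all $\gamma$ in a neighborhood of $0$.
\end{lemma}

\begin{proof}
Let $m,x^*,\eta$ be given by lemma~\ref{l:plaque}, and let $(G,\nu)$ be a standard pair.
Constants which depend on $\delta$ are written $c_\delta$.

We first steer a definite part of the pair to $x^*$.
By Markov's inequality, the set $\{d\ge1/4\}$ has measure at least $1/2$.
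Choose a maximal $r_1$-separated subset $\{y_i\}$ of it, where $r_1$ is a small constant.
The balls $B_i$ of radius $r_1/2$ around the $y_i$ are disjoint, and their doubles cover the set.
The geometry and $|\log\rho|_1$ are bounded, so $\sum_i\nu(B_i)\ge c$, and $\rho\ge c\,\nu(B_i)$ on $B_i$.

Let $\eta'$ be much smaller than $\eta$ and $r_1$.
By (H2) and compactness, there is $n_1$ with the following property: every point of $K$ is within $\eta'$ of some $x\in K$ such that $|S^0_\tau x-x^*|<\eta'$ for some $\tau\in[1,n_1]$.
By (H1), choose a large $n_2\ge10(n_1+m)$ such that $S^0_{n_2}U$ is within $\eta'$ of $K$.
Follow the unperturbed orbit of $G(y_i)$ for $n_2$ unit steps, jump to such an $x$, and continue for $\lfloor\tau\rfloor-1$ unit steps.
Apply lemma~\ref{l:shadow} to this pseudo-orbit, with $\gamma_0=0$ and $|\gamma|<\eta'$, and then flow for the remaining part of $\tau$.
We obtain a point $y_i'$ within $C\eta'$ of $y_i$, and an interval $J_i\subset[0.9n_2,1.2n_2]$ of length $\eta'$, such that
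\[
  |S^\gamma_{s-m}G(y_i')-x^*|\le C\eta'<\eta\qquad(s\in J_i).
\]
Thus lemma~\ref{l:plaque} applies to the plaque of $S_sG$ at $y'_i$.
Because $n_2$ is large, the domain of this plaque lies within $r_1/4$ of $y_i$ in the metric of $G$.

Next we remove a common part from these plaques.
Fix a smooth probability density $\beta$ with compact support in $\{|z|<r\}$.
For $s\in J_i$, let $\beta_{i,s}$ be the measure $\beta(z)\,dz$ in the chart of the plaque.
In this chart, the density of $\nu$ is at least $c_\delta\nu(B_i)$, and its logarithm has derivative at most $C$.
Hence, if $0<h\le c_\delta/(2\|\beta\|_{C^1})$, then
\[
  \nu-h\sum_{i:\,s\in J_i}\nu(B_i)\,\beta_{i,s}=\phi_s\,\nu,
  \qquad \tfrac12\le\phi_s\le1,\qquad|\phi_s|_1\le C\ \text{ on }S_sG.
\]
Put $n_3:=\lfloor0.8n_2\rfloor$, so that $g_{n_3}$ has a positive minimum on $[0.9n_2,1.2n_2]$.
The removed mass, averaged against $g_{n_3}(s)$, is $h\sum_i\nu(B_i)\int_{J_i}g_{n_3}$.
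The sum is bounded below uniformly in the pair.
So we can choose $h$ to make this mass equal to a number $\kappa$ that depends only on $\delta$.

After normalization, the pairs $(S_sG,\phi_s\nu)$ satisfy bounds independent of $\delta$.
By absorption they are standard after $n_0$ steps, where $n_0$ is independent of $\delta$.
With $n:=n_3+n_0$, we have shown that
\begin{equation}\label{e:split}
  \nu_G(P^n\Psi)=(1-\kappa)X_1+\kappa X_2.
\end{equation}
Here $X_1\in\cI(\Psi)$, and $X_2$ is an average of numbers $\int P^{n_0}\Psi(Q)\,\beta\,dz$, where each $Q$ is a plaque as in lemma~\ref{l:plaque}.

Finally we compare two such plaques, which may come from different pairs.
Put $Q_\alpha:=(1-\alpha)Q+\alpha\tilde Q$ for $\alpha\in[0,1]$.
Its image lies in $U$, because $\delta<\eps_1$, and within $\eps$ of $\bar x$.
Among right inverses of $\zeta$, the condition $\angle_{\bar x}\ge2a$ on the image is a bound on an operator norm, so it is convex.
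Hence $Q_\alpha$ is a sheet, and it has bounded $C^3$ norm.
Equip it with normalized Lebesgue measure.
By absorption, we may assume that $n_0$ was chosen so that this pair is strong after $n_0$ steps.
Now
\[
  \frac{d}{d\alpha}\int P^{n_0}\Psi(Q_\alpha)\,\beta\,dz
  =\int g_{n_0}(t)\int d\Psi\big(\beta\,DS_t(Q_\alpha)(\tilde Q-Q)\big)\,dz\,dt,
\]
and the field on the right has norm at most $C\delta$.
So any two values of $X_2$ differ by at most $C_1\delta\grad\Psi$.
The lemma follows from \eqref{e:split}.
\end{proof}

\begin{proposition}[loss of memory]\label{p:memory}
After shrinking $\Gamma$, for all $\gamma\in\Gamma$, $\Psi\in\cC$ and $n\ge0$,
\[
  \osc P_\gamma^n\Psi+\grad P_\gamma^n\Psi\le Ce^{-cn}(\osc\Psi+\grad\Psi).
\]
\end{proposition}

\begin{proof}
By \eqref{e:nested} and lemma~\ref{l:grad}, there is $C_2$ such that
$\grad P^n\Psi\le\frac12\grad\Psi+C_2\osc\Psi$ for all $n\ge1$.
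Apply lemma~\ref{l:couple} with $\delta\le1/(8C_1C_2)$.
For its $n$ and $\kappa$,
\[
  \osc P^n\Psi+\frac{\kappa}{2C_2}\grad P^n\Psi
  \le\Big(1-\frac\kappa2\Big)\osc\Psi+\frac34\cdot\frac{\kappa}{2C_2}\grad\Psi.
\]
So $P^n$ contracts a seminorm equivalent to $\osc+\grad$.
\end{proof}

\subsection{Constructing the physical measure}

\begin{theorem}[physical measure]\label{t:physical}
For each $\gamma\in\Gamma$ there is an $S^\gamma$-invariant probability measure $\mu_\gamma$ on $K_\gamma$ with the following properties.
\begin{enumerate}
\item
For $\Psi\in\cC$ and $n\ge0$, we have $\mu_\gamma(\Psi)\in\cI(P_\gamma^n\Psi)$.
Hence $|\nu_G(P_\gamma^n\Psi)-\mu_\gamma(\Psi)|\le Ce^{-cn}\|\Psi\|_{C^1}$ for every standard pair.
\item
On every sheet, Lebesgue almost every point $x$ is generic, that is,
\[
  \lim_{T\to\infty}\frac1T\int_1^T\Phi(S^\gamma_tx)\,dt=\mu_\gamma(\Phi)
  \quad\text{for all continuous }\Phi:U\to\R.
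\]
\item
If $\cB$ is separable, then almost every point of $U$ is generic, with respect to any nondegenerate Gaussian measure.
\end{enumerate}
\end{theorem}

\begin{remark*}
In finite dimensions, (3) says that $\mu_\gamma$ is the SRB measure.
\end{remark*}

\begin{proof}
The intervals $\cI(P^n\Psi)$ are nested and shrink to a point.
Take a standard pair whose image has compact closure in $U$; one exists by absorption.
The measures $\Psi\mapsto\nu_G(P^n\Psi)$ are carried by one compact set, so they have a weak limit point $\mu_\gamma$, carried by $K_\gamma$.
The common point of the intervals is $\mu_\gamma(\Psi)$, which proves (1).

Choose countably many linear functionals which separate the points of $K_\gamma$.
Their arctangents generate a countable unital $\mathbb Q$-algebra $\cC_0\subset\cC$, which is dense in $C(K_\gamma)$ by the Stone--Weierstrass theorem.
By \eqref{e:nested}, $\mu_\gamma(\Psi\circ S_t)=\mu_\gamma(\Psi)$ for $\Psi\in\cC_0$ and $t\ge1/2$.
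So $\mu_\gamma$ is invariant for these $t$, and then for all $t$ by the semigroup law.

For (2), we may restrict the sheet to a small ball and use absorption, so it suffices to treat a standard pair.
Let $\Phi\in\cC$ with $\mu_\gamma(\Phi)=0$, and put
\[
  \mathcal K(s,t):=\int\Phi(S_sG)\,\Phi(S_{s+t}G)\,d\nu\qquad(s\ge1).
\]
Apply \eqref{e:signed} to the pair $(S_sG,\nu)$, with $\phi$ a multiple of $\Phi(S_sG)$ and with $\Psi=P^n\Phi$.
It gives $|\int g_n(\tau)\mathcal K(s,t+\tau)\,d\tau|\le Ce^{-cn}$ for $t\ge1/2$.
Shifting $t$ by $\tau\le2n$ changes an integral of the bounded function $\mathcal K$ by $O(n)$.
Hence, for $T'\le T$,
\[
  \Big|\int_0^{T'}\mathcal K(s,t)\,dt\Big|\le C(n+Te^{-cn}).
\]
Take $n$ of order $\log T$.
Then the time average of $\Phi$ over $[1,T]$ has second moment $O(T^{-1}\log T)$.
This is summable along $T=k^2$.
So the averages tend to zero almost surely along that sequence, and hence along all $T$.
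Apply this to $\Phi-\mu_\gamma(\Phi)$ for each $\Phi\in\cC_0$.
Since every orbit approaches $K_\gamma$, we get (2).
The same argument shows that the generic points form a Borel set.

For (3), cover $U$ by countably many balls $B(x',\eps)$ with $x'\in K$.
The Cameron--Martin space is dense, so it contains a plane $V$ with $\angle_{x'}V>a$.
Each translate of $V$ meets $U\cap B(x',\eps)$ in a sheet, or not at all.
The Gaussian measure is the convolution of a nondegenerate Gaussian measure on $V$ with another measure.
So (3) follows from (2) and Fubini's theorem.
\end{proof}

\section{Using shadowing as a change of variables}
\label{s:change}

\subsection{Intuitive explanation}

Theorem~\ref{t:physical} approximates $\mu_\gamma(\Phi)$, with error $e^{-cn}$, by an integral of $\Phi(S^\gamma_tG(y))$ over $y$ and over times $t$ of order $n$.
The $k$-th derivative of this integrand in $\gamma$ has size $C^{kn}$, which is too large for interpolation.
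But $y$ and $t$ are integration variables, so we are free to move them with $\gamma$.
We move them so that the orbit stays close to a fixed reference orbit.
Then only the Jacobian of the substitution is exponentially large, and its growth rate does not increase when we differentiate in $\gamma$.
The substitution need not be injective, so we use the signed Jacobian and the degree.

\subsection{Approximating the long-time average}

Fix $\gamma_0\in\Gamma$ and a smooth $\Phi\in\cC$; in this section the constants may depend on both.
Fix a small affine sheet $G(y)=x^\circ+Ly$, $|y|<4$, whose image has its closure in $U$.
For $|y|\le3$, take the reference orbit
\[
  x_k:=S^{\gamma_0}_kG(y),\qquad0\le k\le6n.
\]
Let $\mathbf z(y,\gamma)$ solve the shadowing equations \eqref{e:shadow} for this orbit.
Write its initial point as $G(Y)$, where $Y=Y(y,\gamma)$.
For $\gamma$ in a ball around $\gamma_0$ which does not depend on $n$, we have $|Y-y|\le1/2$ and $|\theta_k|\le1/6$.

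\begin{lemma}[derivatives of the shadowing orbit]\label{l:dz}
There is $\Theta\ge1$ such that, for every $j\ge0$, on a ball around $\gamma_0$ which does not depend on $n$ or $y$,
\[
  \|\partial_\gamma^j\mathbf z\|\le C_j,\qquad
  \|\partial_\gamma^j\partial_y\mathbf z\|\le C_j\Theta^n.
\]
If $S$ is analytic, then $\mathbf z$ and $\partial_y\mathbf z$ extend holomorphically in $\gamma$ to a complex ball which does not depend on $n$ or $y$.
On that ball, $|\mathbf z|\le C|\gamma-\gamma_0|$ and $\|\partial_y\mathbf z\|\le C\Theta^n$.
\end{lemma}

\begin{remark*}
The point of the lemma is that $\Theta$ does not depend on $j$.
\end{remark*}

\begin{proof}
Express the last equation of \eqref{e:shadow} in the orthonormal frame obtained from $L_{6n}$ by the Gram--Schmidt process, where $L_k:=DS_k^{\gamma_0}(x_0)L$.
Then $\cE$ acts between spaces which do not depend on $y$.
It depends on $y$ only through the points $x_k$ and the operators $\ell_k$, $\pi_{6n}^\parallel$, and these operators enter linearly.
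By the chain rule, $\|L_k\|$ and $\|\partial_yL_k\|$ are at most $C^{k+1}$, while $|\Pi L_kv|\ge c|v|$.
So the $y$-derivatives of all these data are at most $C\Theta^n$, for some $\Theta$.

All the $x_k$ lie in one compact subset of $U$.
Each derivative of $S$ is bounded on some neighborhood of that set, for $t\in I$ and $\gamma$ near $\gamma_0$.
So, on a ball depending only on $j$, the derivatives of $\cE$ in $(\gamma,\mathbf z)$ of order at most $j+1$ are bounded by $C_j$.
Those of $\partial_y\cE$ are bounded by $C_j\Theta^n$.
Also $(\partial_{\mathbf z}\cE)^{-1}$ is bounded there, by lemma~\ref{l:shadow}.
The implicit function theorem gives
\[
  \partial_\gamma\mathbf z=-(\partial_{\mathbf z}\cE)^{-1}\partial_\gamma\cE,
  \qquad
  \partial_y\mathbf z=-(\partial_{\mathbf z}\cE)^{-1}\partial_y\cE.
\]
Differentiate these repeatedly in $\gamma$.
The first identity gives the first bound.
Each term arising from the second contains exactly one $y$-derivative, which gives the second bound.

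If $S$ is analytic, its local power series give a bounded holomorphic extension, in $(\gamma,t,x)$, to a complex neighborhood of the relevant compact set.
The Cauchy estimates bound its derivatives on a smaller neighborhood.
So \eqref{e:newton} is a contraction of a fixed complex ball, and its fixed point is holomorphic in $\gamma$.
The formula for $\partial_y\mathbf z$ remains valid.
\end{proof}

We interpolate the shadowing orbit between its steps.
For $k+1\le s\le k+2$, define
\[
\begin{split}
  \tau&:=\sum_{j\le k}(1+\theta_j)+(s-k-1)(1+\theta_{k+1}),\\
  X&:=S^\gamma_{1+\theta_k+(s-k-1)(1+\theta_{k+1})}(x_k+\xi_k).
\end{split}
\]
For real $\gamma$ we have $X=S^\gamma_\tau G(Y)$.
However, the definition of $X$ involves only one step.

Put $M:=2+u\log\Theta$.
Let $\rho_n$ and $h_n$ be the Gaussian probability densities on $\R^u$ and $\R$ with
\[
  \rho_n(y)\propto e^{-Mn\,y\cdot y},\qquad
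  h_n(t)\propto e^{-M(t-2n)^2/n},
\]
and let $w_n:=g_n*h_n$.
Both $\rho_n$ and $w_n$ are entire functions.
Our approximation to $\mu_\gamma(\Phi)$ is
\begin{equation}\label{e:an}
  a_n(\gamma):=\int_{|y|<3}\int_n^{6n}
  \rho_n(Y)\,w_n(\tau)\,\Phi(X)\,\det(\partial_yY)\,\partial_s\tau\;ds\,dy.
\end{equation}

\begin{lemma}[growth of the approximations]\label{l:bounds}
For each $k$, on a ball around $\gamma_0$ which does not depend on $n$,
\[
  \|a_n\|_{C^k}\le C_ke^{Mn}.
\]
If $S$ and $\Phi$ are analytic, then the $a_n$ extend holomorphically to a common complex ball, on which $|a_n|\le C^n$.
\end{lemma}

\begin{proof}
By lemma~\ref{l:dz}, the $\gamma$-derivatives of $Y$, $X$ and $\partial_s\tau$ are bounded.
Those of $\tau$ are $O(n)$, and those of the determinant are $O(\Theta^{un})$.
The point $X$ is within $C|\gamma-\gamma_0|$ of a fixed compact subset of $U$, so the derivatives of $\Phi$ up to order $k$ are bounded there.
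On real arguments, each derivative of $\rho_n$ and $w_n$ is bounded by a power of $n$.
This proves the first claim.

In the analytic case, every factor in \eqref{e:an} is holomorphic in $\gamma$.
Since $|\operatorname{Im}Y|\le C$ and $|\operatorname{Im}\tau|\le Cn$, the two weights are at most $C^n$.
\end{proof}

\begin{lemma}[accuracy of the approximations]\label{l:accuracy}
For real $\gamma$ in a ball around $\gamma_0$ which does not depend on $n$,
\[
  |a_n(\gamma)-\mu_\gamma(\Phi)|\le Ce^{-cn}.
\]
\end{lemma}

\begin{proof}
Change the variable $s$ to $t=\tau$ in the inner integral.
The new range of integration contains $[2n,5n]$, because $|\theta_k|\le1/6$.
The density $g_n$ is supported in $[n,2n]$, and $h_n$ has mass at most $e^{-Mn}$ outside $[n,3n]$.
Hence
\[
  \int_n^{6n}w_n(\tau)\,\Phi(X)\,\partial_s\tau\,ds=\Xi(Y)+O(e^{-Mn}),
\]
where
\[
  \Xi(y):=\int_n^{3n}h_n(t)\,P_\gamma^n\Phi\big(S^\gamma_tG(y)\big)\,dt.
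\]
Let $\chi:\R^u\to[0,1]$ be continuous, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$.
We have $\rho_n\le Cn^{u/2}$, $(1-\chi)\rho_n\le Cn^{u/2}e^{-Mn}$, and $|\det\partial_yY|\le C\Theta^{un}$.
By the choice of $M$,
\[
  a_n(\gamma)=\int_{|y|<3}(\chi\rho_n\Xi)(Y)\,\det(\partial_yY)\,dy+O(e^{-n}).
\]
Since $|Y-y|\le1/2$, the straight homotopy from the identity to $Y$ keeps the sphere $|y|=3$ away from the support of $\chi$.
So $Y$ has degree one over that support.
The degree formula then gives
\[
  a_n(\gamma)=\int\chi\rho_n\Xi\,dy+O(e^{-n})
  =\int_{|y|<1}\rho_n\Xi\,dy+O(e^{-n}).
\]

Restrict $G$ to $|y|<1$, and give it the normalized measure $\rho_n\,dy$.
This pair satisfies the inequalities of definition~\ref{d:pair} with right sides which are polynomial in $n$, and its sheet is standard.
So it becomes standard after $O(\log n)$ steps.
For large $n$, theorem~\ref{t:physical}(1) therefore applies to its image at every time $t\in[n,3n]$.
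The last integral is thus $\mu_\gamma(\Phi)+O(e^{-cn})$.
\end{proof}

\subsection{Interpolating the two estimates}
\label{s:interpolate}

\begin{theorem}[smooth and analytic response]\label{t:smooth}
Assume (H1)--(H3).
If $\Phi\in\cC$ is $C^\infty$, then $\gamma\mapsto\mu_\gamma(\Phi)$ is $C^\infty$ on $\Gamma$.
If $S$ and $\Phi$ are analytic, then it is real-analytic on $\Gamma$.
\end{theorem}

\begin{proof}
Fix $\gamma_0\in\Gamma$ and put $d_n:=a_{n+1}-a_n$.
By lemma~\ref{l:accuracy}, for real $\gamma$ near $\gamma_0$,
\[
  \mu_\gamma(\Phi)=a_1(\gamma)+\sum_{n\ge1}d_n(\gamma),\qquad|d_n|\le Ce^{-cn}.
\]
Let $j<k$.
Apply the Landau--Kolmogorov inequality on line segments, and then polarize.
By lemma~\ref{l:bounds}, on a smaller ball,
\[
  \|d_n\|_{C^j}\le C_k\,\|d_n\|_{C^0}^{1-j/k}\|d_n\|_{C^k}^{j/k}
  \le C_k\exp\Big(-cn+\frac jk(c+M)n\Big).
\]
Neither $c$ nor $M$ depends on $k$.
So, given $j$, the series converges in $C^j$ once $k$ is large.
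As $j$ and $\gamma_0$ are arbitrary, the function is $C^\infty$.

In the analytic case, take a small $R>0$, a real $\gamma_1$ with $|\gamma_1-\gamma_0|<R$, and a real unit vector $v$.
The function $z\mapsto d_n(\gamma_1+zv)$ is holomorphic on the disc $|z|\le R$.
It is at most $C^n$ on the disc, and at most $Ce^{-cn}$ on the real diameter.
Let $\varpi(b)$ be the harmonic measure of that diameter in the upper half-disc, seen from $ib$.
Since $\log|d_n|$ is subharmonic,
\[
  |d_n(\gamma_1+ibv)|\le(Ce^{-cn})^{\varpi(b)}\,(C^n)^{1-\varpi(b)}.
\]
As $b\to0$ we have $\varpi(b)\to1$.
So there is $b_0>0$, independent of $\gamma_1$, $v$ and $n$, such that the right side is at most $Ce^{-cn/2}$ for $0\le b<b_0$.
The points $\gamma_1+ibv$ fill a complex neighborhood of $\gamma_0$.
The series converges uniformly there, so its sum is holomorphic.
\end{proof}

\section{Formula for the derivative}
\label{s:formula}

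Fix $\gamma_0\in\Gamma$, and write $\mu:=\mu_{\gamma_0}$, $S_t:=S_t^{\gamma_0}$ and $P:=P_{\gamma_0}$.
Let $\partial_\gamma$ be the derivative in a unit direction of the parameter space; all estimates are uniform in this direction.
For $t\ge1/2$, the response of the ensemble at time $t$ is
\[
  R_\Psi(t):=\int\partial_\gamma\Psi(S^\gamma_tx)\big|_{\gamma_0}\,d\mu(x).
\]

\begin{lemma}[response over one step]\label{l:onestep}
For $\gamma\in\Gamma$, $t\in I$ and $\Psi\in\cC$,
\[
  \Big|\int\partial_\gamma\Psi(S^\gamma_tx)\,d\mu(x)\Big|\le C\grad\Psi.
\]
\end{lemma}

\begin{proof}
Fix a strong pair $(G,\nu)$, and a smooth compactly supported $\chi\ge0$ on $N$ with $\int\chi\,d\nu=1$.
By \eqref{e:signed} and proposition~\ref{p:memory},
\[
  \int\chi\,(P^nf)(G)\,d\nu\to\mu(f)\qquad\text{for }f\in\cC.
\]
The measures on the left are carried by one compact set, so this holds for all continuous $f$.
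Take $f(x):=\partial_\gamma\Psi(S^\gamma_tx)$.
Then the left side is an average, over $s$, of integrals $\int d\Psi(v)\,d\nu$ along the strong pairs $(S^\gamma_tS_sG,\nu)$, where
\[
  v=\chi\cdot(\partial_\gamma S^\gamma_t)(S_sG).
\]
By lemma~\ref{l:sheet}, $\|v\|\le C$ uniformly in $s$.
\end{proof}

\begin{theorem}[response formula]\label{t:formula}
Assume (H1)--(H3).
For every $\Phi\in\cC$, the function $\gamma\mapsto\mu_\gamma(\Phi)$ is differentiable on $\Gamma$.
As $n,T\to\infty$,
\[
  \partial_\gamma\,\mu_\gamma(\Phi)\big|_{\gamma_0}
  =\int g_n(t)R_\Phi(t)\,dt+O(e^{-cn})
  =\frac1T\int_1^TR_\Phi(t)\,dt+O\Big(\frac{\log^2T}T\Big).
\]
\end{theorem}

\begin{remark*}
(1) For an ODE whose vector field is perturbed by $Z$, variation of constants gives $R_\Phi(t)=\int_0^t\mu\big(Z(\Phi\circ S_s)\big)\,ds$.
So this is Ruelle's formula \cite{Ru08}, summed in the Ces\`aro sense.
(2) Our expression also makes sense when the perturbation is an unbounded operator, as for a change of viscosity.
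\end{remark*}

\begin{proof}
By the invariance of $\mu$,
\[
  \mu(P_\gamma^{k+1}\Phi)-\mu(P_\gamma^k\Phi)=\mu\big((P_\gamma-P)P_\gamma^k\Phi\big).
\]
Integrate lemma~\ref{l:onestep} along the segment from $\gamma_0$ to $\gamma$, with $\Psi=P^k_\gamma\Phi$ held fixed.
By proposition~\ref{p:memory}, the right side is at most $C|\gamma-\gamma_0|e^{-ck}$ in absolute value.
By theorem~\ref{t:physical}(1), both $\mu(P^k_\gamma\Phi)$ and $\mu_\gamma(\Phi)$ lie in $\cI(P^k_\gamma\Phi)$, so the former tends to the latter.
Summing over $k\ge n$, we get
\[
  |\mu_\gamma(\Phi)-\mu(P_\gamma^n\Phi)|\le C|\gamma-\gamma_0|\,e^{-cn}.
\]
The function $\gamma\mapsto\mu(P^n_\gamma\Phi)$ is differentiable, with derivative $\int g_nR_\Phi$ at $\gamma_0$.
Its difference quotients are therefore uniformly within $Ce^{-cn}$ of those of $\mu_\gamma(\Phi)$.
This proves differentiability and the first equality.
Denote the derivative by $\mathcal D$.

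The chain rule and the invariance of $\mu$ give
\begin{equation}\label{e:cocycle}
  R_\Psi(t+s)=R_\Psi(t)+R_{\Psi\circ S_t}(s)\qquad(s,t\ge1).
\end{equation}
Cut $[0,s]$ into steps of length between $1$ and $2$, and use lemma~\ref{l:onestep}.
We get $|R_\Psi(s)|\le Cs\,\sup_\tau\grad(\Psi\circ S_\tau)$, where $\tau=0$ or $\tau\ge1$.
Since $P$ commutes with composition by $S_\tau$, lemma~\ref{l:grad} and proposition~\ref{p:memory} yield
\[
  |R_\Phi(t+s)-R_\Phi(t)|\le Cs,\qquad|R_{P^n\Phi}(s)|\le Cs\,e^{-cn}.
\]
Average \eqref{e:cocycle} against $g_n(t)$, with $\Psi=\Phi$ and with $n$ a large multiple of $\log T$.
For $1\le s\le2T$, this gives
\[
  \int g_n(t)R_\Phi(t+s)\,dt=\mathcal D+O(1/T).
\]
Hence $R_\Phi(s)=\mathcal D+O(n)$ on $[1,2T]$.
So a shift by $t\le2n$ changes $\int_1^TR_\Phi(s)\,ds$ by $O(n^2)$.
Integrating the last display over $s\in[1,T]$ proves the second equality.
\end{proof}

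\section{Discussions}
\label{s:discuss}

\subsection{Parabolic equations and fluids}

We use the following result of Henry \cite[section~3.4]{He}.
Let $\mathsf A$ be a sectorial operator on a Banach space $H$, and let $\cB=D(\mathsf A^\alpha)$ with $0\le\alpha<1$.
Let $f(q,p)$ be a smooth, respectively analytic, $H$-valued function of $q\in\cB$ and of a parameter $p$ in a Banach space.
Then the solution of
\[
  \dot q+b\,\mathsf Aq=f(q,p),\qquad b>0,
\]
is a smooth, respectively analytic, $\cB$-valued function of $(b,p,t,q(0))$, for $t>0$ in its domain of existence.
So these equations satisfy our regularity assumption with $t_*=0$.

Consider the Navier--Stokes equations on a smooth bounded domain in $\R^2$ or $\R^3$, with no-slip boundary conditions:
\[
  \dot q+\mathrm{Re}^{-1}\mathsf Aq+B(q,q)=f,\qquad f\in H.
\]
Here $H$ is the usual space of divergence-free $L^2$ fields, $\mathsf A$ is the Stokes operator, and $B(q,q)$ is the projection of $q\cdot\nabla q$ onto $H$.
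For $3/4<\alpha<1$, the space $\cB=D(\mathsf A^\alpha)$ embeds in $L^\infty\cap H^1$.
So $B:\cB\times\cB\to H$ is bounded and bilinear, hence analytic.
Theorems~\ref{t:physical}, \ref{t:smooth} and~\ref{t:formula} now give the following.

\begin{corollary}[Navier--Stokes equations]\label{c:NS}
Suppose that, for some $(\mathrm{Re}_0,f_0)$, the local semiflow of strong solutions has a transitive hyperbolic attractor in $\cB$.
Then, for $(\mathrm{Re},f)$ in a neighborhood of $(\mathrm{Re}_0,f_0)$ in $\R\times H$, there is a unique measure as in theorem~\ref{t:physical}.
The average of every continuous polynomial on $\cB$, such as $\|q\|_{L^2}^2$ or $\|\nabla q\|_{L^2}^2$, is real-analytic in $(\mathrm{Re},f)$.
Its derivative is given by theorem~\ref{t:formula}.
\end{corollary}

No global regularity is needed in three dimensions, because all the orbits we use stay near the attractor.

\subsection{Scope of the assumptions}

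We do not verify hyperbolicity for any particular fluid flow.
A simple PDE which does satisfy (H1)--(H3) is the system $\partial_tq=b\,\partial_x^2q+f(q)+\gamma(x)$ on an interval, with Neumann conditions.
Here the ODE $\dot q=f(q)$ is assumed to have a transitive hyperbolic attractor, and $b$ is large.
At $\gamma=0$, diffusion contracts all nonconstant modes, so the spatially constant solutions carry a hyperbolic attractor.
A nonconstant $\gamma$ destroys the invariance of that finite-dimensional subspace, and our theorems still apply.

Smoothness in time after a finite delay is used throughout the proof.
So equations without smoothing, such as the damped wave equation, are not covered.

\appendix

\section{Estimates for one step}
\label{a:step}

\begin{proof}[Proof of lemma~\ref{l:step}]
First let $\gamma=0$, $x\in K$, and $\angle_xV\ge a$.
Then $\cB=V\oplus\R F(x)\oplus E^s_x$ with uniformly bounded projections, because the $V$-component $v_V$ of any $v$ satisfies $a|v_V|\le\dist(v,E^{cs}_x)\le|v|$.
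So there is $b>0$, independent of $x$ and $V$, such that $\dist(v,E^s_x)\ge b|v|$ on $V\oplus\R F(x)$.

For each $x\in K$, choose a bounded linear $\Pi_x:\cB\to\R^{u+1}$ with $|\Pi_xv|\ge(2/b)\dist(v,E^s_x)$.
For $x'$ near $x$, we have $\dist(v,E^s_x)\ge\dist(v,E^s_{x'})-(b/2)|v|$.
Cover $K$ by finitely many such neighborhoods, and let $\Pi$ be the direct sum of the corresponding $\Pi_x$.
Then
\begin{equation}\label{e:Pi}
  |v|\le|\Pi v|\quad\text{on }V\oplus\R F(x),\quad\text{whenever }\angle_xV\ge a.
\end{equation}

Let $A=DS_t^0(x)$.
The constants in this paragraph do not depend on $t$.
Choose $\omega$ with $\omega(0)=x$, and split $v\in V$ as $v^u+v^{cs}$.
Then $|v^u|\ge a|v|$, so $|Av^u|\ge ce^{\lambda t}|v|$, while $|Av^{cs}|\le C|v|$.
For large $t$ it follows that $\angle_{S^0_tx}V'\ge3a$ and, by \eqref{e:Pi}, that $|\Pi Av|\ge ce^{\lambda t}|\Pi v|$.
Applying \eqref{e:Pi} to $V'$ also gives (4), with $\|\pi^\perp\|\le1+\|\Pi\|$.
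For a general vector $v=v_V+\theta F(x)+v^s$, we have $Av=Av_V+\theta F'+Av^s$.
Hence
\[
  \dist(Av,V')\le C_0|v|,\qquad|\pi^\perp Av|\le Ce^{-\lambda t}|v|.
\]
Put $\Lambda:=\max\{4,\,2C_0(1+\|\Pi\|)\}$.
Choose $t_0>2t_*$ such that, for $t\ge t_0/2$, the expansion above is at least $2\Lambda$, the angle is at least $3a$, and $\|\pi^\perp A\|\le1/8$.
Take $t_0$ as the unit of time.

By compactness, the derivatives of $S$ of order at most $5$ are bounded near $\{0\}\times I\times K$.
Now let $V$ be unstable at a point $x$, so that $\angle_{x''}V>a$ for some $x''\in K$ within $\eps$ of $x$.
Then $S^\gamma_tx$, $A$ and $F'$ differ by $O(\eps+|\gamma|)$ from their values at $(0,x'')$.
The inequality $|v|\le|\Pi v|$ on $V$ is \eqref{e:Pi} at $x''$.
The other inequalities hold at $(0,x'')$ with room to spare, so they persist for small $\eps$ and $\Gamma$.
For (2), we also use that $\angle_{x'}$ is uniformly continuous in $x'$.
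\end{proof}

\section{Trapping region and compactness}
\label{a:trap}

\begin{proof}[Proof of lemma~\ref{l:trap}]
Write $O_r$ for the open $r$-neighborhood of $K$, and take $\eps$ so small that $O_\eps\subset O$.
By (H1) and the Lipschitz continuity of steps, there is $r<\eps/2$ such that $S^0_tO_r\subset O_{\eps/2}$ for all $t\ge1/2$.
Choose $n$ such that $S^0_tO_r\subset O_{r/2}$ for $t\ge n/2$.
Let $U$ be the set of all points of all finite chains $x_0,x_1,\dots$ with
\[
  x_0\in O_r,\qquad|x_{k+1}-S^0_{t_k}x_k|<2\eps_1,\qquad t_k\in I.
\]
This set is open.
If $\eps_1$ is small, the first $n$ steps of a chain stay within $r/2$ of the orbit of $x_0$.
So they stay in $O_\eps$, and $x_n\in O_r$.
By induction, $U\subset O_\eps$.
Shrink $\Gamma$ so that $|S^\gamma_t-S^0_t|<\eps_1$ on $O_\eps$ for $t\in I$.
Then (1) holds for $t\in I$, and hence for all $t\ge1/2$.

For (2), cover $U$ by finitely many balls $B(x_i,2\eps)$ with $x_i\in K$.
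By lemma~\ref{l:step}(5), $DS^0_1(x_i)$ is within $1/4$ of an operator of finite rank.
So, if $\eps$ and $\Gamma$ are small, then on each ball $S^\gamma_1$ is the sum of a finite-rank linear map and a $\frac12$-Lipschitz map.
Hence $S^\gamma_1$ reduces the Kuratowski measure of noncompactness of any subset of $U$ by at least a half.
The sets $U_n:=\bigcup_{t\ge n}S^\gamma_tU$ decrease, and $U_n\subset S^\gamma_{n-1}U$.
So their measures of noncompactness tend to zero.
By Kuratowski's intersection theorem, $K_\gamma:=\bigcap_n\overline{U_n}$ is nonempty and compact, and $U_n$ converges to it in the Hausdorff distance.
By (1), $K_\gamma\subset U$.
\end{proof}

\end{document}
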